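\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{\mathbf{i}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\grad}{grad}

\title[Discrete minimal surfaces from P-nets]{Discrete minimal surfaces from P-nets:\\ the variational property via diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lam proved that every member of the associated family of discrete minimal surfaces built from a P-net is a critical point of the total area. We give a short self-contained proof.

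Passing to the conjugate surface turns each diagonal of each face by a right angle about the Gauss map. The area gradient at a vertex is therefore half the sum of the sides of a closed polygon on the conjugate surface, and so it vanishes.
\end{abstract}

\maketitle

\section{Introduction}

A smooth minimal surface can be recognized by the existence of its conjugate. For an immersion $f$ with Gauss map $N$, the gradient of the area is, up to sign, the exterior derivative of the 1-form $N\times df$. If this form is the differential of a second surface, then $f$ is a critical point of the area.

For discrete surfaces, the area and the conjugate have been approached from two sides. On the variational side, Pinkall and Polthier \cite{PP} studied triangulated critical points of the area and constructed conjugates by turning edges through a right angle (see also \cite{Polthier}). On the integrable side, Bobenko and Pinkall \cite{BP96} obtained minimal surfaces from discrete isothermic nets, and Bobenko, Hoffmann and Springborn \cite{BHS} obtained them, with their associated families, from orthogonal circle patterns.

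Lam \cite{Lam} connected the two sides. He started from a \emph{P-net} \cite{BP99}, for instance the intersection points of an orthogonal circle pattern \cite{Schramm}, and constructed an associated family $f^\theta$ of quadrilateral surfaces. The main theorem of \cite{Lam}, which gives that paper its title, says that every $f^\theta$ is a critical point of the total area, where skew faces are measured by their vector area. Hoffmann and Ye \cite{HY} later described the family by spin transformations, and the survey of Lam and Yasumoto \cite{LY} treats the smaller class of variations that keep all face planes parallel. For variations that also tilt the faces the survey refers to \cite{Lam}, and we know of no other proof.

In this paper we prove Lam's theorem (Theorem \ref{thm:main}) by the argument of the first paragraph. The smooth relation
\[
N\times df^\theta=df^{\theta+\pi/2}
\]
fails in general on the edges of the discrete surfaces, but \emph{it holds exactly on the diagonals of their faces}. This is enough, because the vector area of a quadrilateral depends only on its diagonals.

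The proof in \cite[Section 7]{Lam} works with edges and, after the first variation formula, needs two computations. The first expands the vector area in the tangential and normal parts of four edges and cancels the mixed terms. The second evaluates $df^\theta\times dN$ and $\langle df^\theta,dN\rangle$ on each edge and cancels the results around a vertex. Here both are replaced by the three-line Lemma \ref{lem:diagonal}. In addition, the existence of the surfaces comes from a similarity between two planar configurations, so that the complex Weierstrass formula and the coordinate identities for its real and imaginary parts are no longer needed.

Several ingredients are borrowed. The surfaces, the identity \eqref{eq:height} and the fact that the tangential parts of the edges rotate with $\theta$ are in \cite{Lam}. Reading criticality as the closing condition for a conjugate is the idea of \cite{PP}. The gradient of the vector area was used by Alexa and Wardetzky \cite{AW}. Diagonals serve as tangent vectors in work on checkerboard patterns \cite{Dellinger}, and Jauberteau, Rollin and Tapie \cite{JRT} use them to vary the symplectic area of a quadrilateral mesh. What we add is that on diagonals Lam's conjugation is the rotation of Pinkall and Polthier. No result of these papers is used in the proofs.

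In section \ref{sec:inversion}, after fixing notation, we construct the associated family by inversion.

In section \ref{sec:weierstrass}, this family is identified with the one given by the Weierstrass formula. The proof of the theorem does not use this section.

In section \ref{sec:area}, we examine the diagonals and prove the theorem.

\section{Notations}

Throughout, $D=(V,E,F)$ is a cell decomposition of an oriented, simply connected surface, which may have boundary. Its interior vertices and interior edges form the sets $V_{int}$ and $E_{int}$. A face is \emph{interior} if all its edges are.

The dual decomposition has vertex set $V^*=F$. Each $i\in V_{int}$ gives a dual face $i^*$, whose vertices are the faces around $i$ in counterclockwise order. For an interior edge $e_{ij}$ directed from $i$ to $j$, with left face $\phi_l$ and right face $\phi_r$, and for a map $f:V^*\to\R^3$, we put
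\[
df(e^*_{ij}):=f_{\phi_l}-f_{\phi_r}.
\]
A \emph{dual 1-form} assigns vectors $\eta(e^*_{ij})=-\eta(e^*_{ji})$ to the directed interior edges. By simple connectivity, it equals $df$ for some $f$ exactly when it is \emph{closed}, meaning that $\sum_j\eta(e^*_{ij})=0$ for all $i\in V_{int}$. Sums over $j$ run through the neighbors of $i$.

We fix a map $z:V\to\CC$ with $z_i\ne z_j$ on every edge $\{ij\}$. The \emph{Gauss map} is its lift to the unit sphere,
\[
N:=\frac{1}{1+|z|^2}\big(2\Real z,\ 2\Imag z,\ |z|^2-1\big).
\]

\section{Discrete minimal surfaces via inversion}\label{sec:inversion}

The surfaces are built from the following data, due to Lam and Pinkall \cite{LP}.

\begin{definition}
A \emph{holomorphic quadratic differential} is a function $q:E_{int}\to\R$ with
\[
\sum_j q_{ij}=0\quad\text{and}\quad\sum_j\frac{q_{ij}}{z_j-z_i}=0\qquad\forall\, i\in V_{int}.
\]
\end{definition}

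The second condition involves an inversion centered at $z_i$. On the sphere we invert at $N_i$ and set
\[
p_{ij}:=\frac{N_j-N_i}{|N_j-N_i|^2}=-p_{ji}.
\]
This inversion takes the sphere to a plane orthogonal to $N_i$. Indeed, $|N_j-N_i|^2=2-2\langle N_i,N_j\rangle$ gives
\begin{equation}\label{eq:height}
\langle N_i,p_{ij}\rangle=-\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:closed}
A function $q:E_{int}\to\R$ is a holomorphic quadratic differential if and only if $\sum_jq_{ij}p_{ij}=0$ for all $i\in V_{int}$.
\end{lemma}

\begin{proof}
Fix $i$ and write $w_j:=1/(z_j-z_i)$. The classical distance formulas for inversion and for stereographic projection,
\[
\Big|\frac{x}{|x|^2}-\frac{y}{|y|^2}\Big|=\frac{|x-y|}{|x|\,|y|},\qquad
|N_j-N_k|=\frac{2|z_j-z_k|}{\sqrt{(1+|z_j|^2)(1+|z_k|^2)}},
\]
give $|p_{ij}-p_{ik}|=\frac12(1+|z_i|^2)\,|w_j-w_k|$. So the configurations $(p_{ij})_j$ and $(w_j)_j$ are similar, and hence satisfy the same linear relations with real coefficients of sum zero. By \eqref{eq:height}, the coefficients of any linear relation among the $p_{ij}$ do have sum zero.
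\end{proof}

For a holomorphic quadratic differential $q$ we thus obtain $f,\tilde f:V^*\to\R^3$ with
\begin{equation}\label{eq:pair}
df(e^*_{ij})=q_{ij}\,p_{ij},\qquad d\tilde f(e^*_{ij})=N_i\times df(e^*_{ij}).
\end{equation}
The second expression is a dual 1-form because $N_i\times p_{ij}=N_j\times p_{ij}$, and it is closed because the first one is.

\begin{definition}[\cite{Lam}]
We call $(f,\tilde f)$ the \emph{conjugate pair} of $q$. Its \emph{associated family} is
\[
f^\theta:=\cos\theta\, f+\sin\theta\,\tilde f,\qquad\theta\in\R.
\]
\end{definition}

\section{Comparison with the Weierstrass formula}\label{sec:weierstrass}

Lam's theorem is stated for the surfaces \eqref{eq:pair}, see \cite[Section 7.2]{Lam}. For completeness we check that, up to a factor $2$, they are also the surfaces given by the Weierstrass formula of \cite{LP,Lam}. We write $\ii=\sqrt{-1}$ and extend both products of $\R^3$ bilinearly to $\CC^3$.

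\begin{proposition}
On every edge, the vector
\[
X_{ij}:=\frac{1}{2(z_j-z_i)}\big(1-z_iz_j,\ \ii(1+z_iz_j),\ z_i+z_j\big)
\]
equals $p_{ij}-\ii\,N_i\times p_{ij}$. Hence $\mathcal F:=2(f-\ii\tilde f)$ satisfies $d\mathcal F(e^*_{ij})=2q_{ij}X_{ij}$ and $\Real(e^{\ii\theta}\mathcal F)=2f^\theta$.
\end{proposition}

\begin{proof}
Let $\nu:=(1-z_i^2,\ \ii(1+z_i^2),\ 2z_i)$ and $b:=(-z_i,\ \ii z_i,\ 1)$. Comparing components gives
\[
2X_{ij}=\frac{\nu}{z_j-z_i}+b,\qquad N_i=\frac{\bar z_i\,\nu}{1+|z_i|^2}-b,\qquad\nu\times b=\ii\nu .
\]
So $N_i\times\nu=\ii\nu$, in particular $\langle N_i,\nu\rangle=0$, and $X_{ij}+\frac12N_i$ is a multiple of $\nu$. For $x:=\Real X_{ij}$ we get $\langle N_i,x\rangle=-\frac12$ and $N_i\times x=\Real(\ii X_{ij})$. Since $X_{ji}=-X_{ij}$, we also get $\langle N_j,x\rangle=\frac12$ and $N_j\times x=\Real(\ii X_{ij})$. Thus $x$ is parallel to $N_j-N_i$ and $\langle N_j-N_i,x\rangle=1$, that is, $x=p_{ij}$.
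\end{proof}

\begin{remark}
Suppose $N_i\neq-N_j$ on all edges. In the terminology of \cite{Lam}, $f$ is \emph{A-minimal}: its edges are parallel to those of $N$. The faces of $\tilde f$ are planar with normals $N$. If $\alpha_{ij}$ is the signed angle from $N_i$ to $N_j$ about a nonzero edge $d\tilde f(e^*_{ij})$, that edge has length $q_{ij}\sin\alpha_{ij}/(2-2\cos\alpha_{ij})$, so
\[
|d\tilde f(e^*_{ij})|\tan\frac{\alpha_{ij}}2=\frac{q_{ij}}2 .
\]
These numbers sum to zero on each face, which means that $\tilde f$ is \emph{C-minimal}. Conversely, the edges of an A-minimal surface with Gauss map $N$ have the form $q_{ij}p_{ij}$, and those of a C-minimal one have the form $q_{ij}N_i\times p_{ij}$. In both cases $\sum_jq_{ij}p_{ij}=0$: in the second case the tangential part vanishes by closedness and the normal part by minimality. By Lemma \ref{lem:closed}, all such surfaces arise from \eqref{eq:pair}.
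\end{remark}

\section{The variational property}\label{sec:area}

\subsection{Area of skew quadrilaterals}

The \emph{vector area} of a quadrilateral $(\gamma_1,\gamma_2,\gamma_3,\gamma_4)$ in $\R^3$ is
\begin{equation}\label{eq:area}
\vec A:=\frac12\sum_{k \bmod 4}\gamma_k\times\gamma_{k+1}=\frac12\,(\gamma_4-\gamma_2)\times(\gamma_1-\gamma_3).
\end{equation}
Suppose $\vec A\ne0$. A sign $\sigma=\pm1$ determines a signed area $\sigma|\vec A|$ and a unit normal $n:=\sigma\vec A/|\vec A|$. If $\gamma_1$ moves with velocity $u$, the signed area changes at the rate $\langle n,\frac12(\gamma_4-\gamma_2)\times u\rangle$. Therefore
\begin{equation}\label{eq:grad}
\grad_{\gamma_1}\big(\sigma|\vec A|\big)=\tfrac12\,n\times(\gamma_4-\gamma_2).
\end{equation}

\subsection{Diagonals of surfaces from P-nets}

\begin{definition}[\cite{BP99,Lam}]
We call $D$ a \emph{P-graph} if its interior vertices have degree four and its faces have even length. A \emph{P-labeling} is a function $\mu:E_{int}\to\{\pm1\}$ that alternates around every interior vertex and along every interior face. (One exists because the medial graph is bipartite, its cycles being generated by even ones.) The map $z$ is a \emph{P-net} if
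\[
\frac1{z_1-z_0}-\frac1{z_2-z_0}+\frac1{z_3-z_0}-\frac1{z_4-z_0}=0
\]
whenever $1,2,3,4$ are the neighbors, in cyclic order, of an interior vertex $0$.
\end{definition}

In other words, $z$ is a P-net when $\mu$ is a holomorphic quadratic differential. From now on $z$ is a P-net and $f^\theta$ is the associated family of $q=\mu$. The surface $f^\theta$ is made of the quadrilaterals $i^*$ with $i\in V_{int}$. A vertex $\phi\in V^*$ is surrounded by these quadrilaterals if all vertices of the face $\phi$ are interior. The remaining $\phi\in V^*$ form the boundary of the surface.

\begin{lemma}\label{lem:diagonal}
Let $\phi',\phi,\phi''$ be successive faces around a vertex $i$, separated by edges $\{ij\}$ and $\{ik\}$ with opposite labels. Then the diagonal $d^\theta:=f^\theta_{\phi'}-f^\theta_{\phi''}$ is orthogonal to $N_i$ and is the rotation of $d^0$ about $N_i$ by the angle $\theta$. In particular,
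\[
N_i\times d^\theta=d^{\theta+\pi/2}.
\]
\end{lemma}

\begin{proof}
As the labels are opposite, $d^0=\pm(p_{ij}-p_{ik})$, which is orthogonal to $N_i$ by \eqref{eq:height}. Both edges contain $i$, so \eqref{eq:pair} gives $d^\theta=\cos\theta\,d^0+\sin\theta\,N_i\times d^0$.
\end{proof}

\begin{theorem}[Lam \cite{Lam}]\label{thm:main}
Let $z$ be a P-net on a P-graph $D$, with Gauss map $N$ and associated family $f^\theta$. The following hold for every $\theta$.
\begin{enumerate}
\item[(a)] The vector area $\vec A_i$ of each face $i^*$ of $f^\theta$ is parallel to $N_i$ and does not depend on $\theta$.
\item[(b)] For every interior face $\phi=(v_1,\dots,v_m)$ of $D$, listed counterclockwise,
\[
\vec H^\theta_\phi:=\frac12\sum_{k}dN(e_{k,k+1})\times df^\theta(e^*_{k,k+1})=0,\qquad
\sum_{k}\big\langle dN(e_{k,k+1}),df^\theta(e^*_{k,k+1})\big\rangle=0 .
\]
Here the index $k$, taken modulo $m$, stands for $v_k$, and $dN(e_{k,k+1})=N_{k+1}-N_k$.
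\item[(c)] Suppose no $\vec A_i$ vanishes, and let $\sigma_i:=\langle N_i,\vec A_i/|\vec A_i|\rangle$. Then $\sigma_i=\pm1$, and the mean curvature vector at a non-boundary vertex $\phi$, that is, the gradient of the total area $\sum_i\sigma_i|\vec A_i|$ with respect to the position of $\phi$, equals $\vec H^\theta_\phi=0$. In particular, for compact $D$ the total area is stationary at $f^\theta$ under all variations that fix the boundary.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By Lemma \ref{lem:diagonal}, the two diagonals of $i^*$ lie in the plane $N_i^\perp$ and rotate together as $\theta$ varies. Now apply \eqref{eq:area}.

(b) Let $\phi_k$ be the face adjacent to $\phi$ across $e_{k,k+1}$, so that $df^\theta(e^*_{k,k+1})=f^\theta_\phi-f^\theta_{\phi_k}$. The diagonals
\[
d^\theta_k:=f^\theta_{\phi_k}-f^\theta_{\phi_{k-1}}
\]
are the sides of a closed polygon, for every $\theta$. Collecting the terms with $N_k$ and applying Lemma \ref{lem:diagonal} at $v_k$, we find
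\[
2\vec H^\theta_\phi=\sum_k(N_{k+1}-N_k)\times(f^\theta_\phi-f^\theta_{\phi_k})=\sum_kN_k\times d^\theta_k=\sum_kd_k^{\theta+\pi/2}=0 .
\]
In the same way the second sum equals $\sum_k\langle N_k,d^\theta_k\rangle$, in which every term is zero.

(c) By (a) we have $\sigma_i=\pm1$ and $\sigma_i\vec A_i/|\vec A_i|=N_i$. The quadrilaterals containing $\phi$ are $v_1^*,\dots,v_m^*$, and in $v_k^*$ the vertex $\phi$ comes after $\phi_k$ and before $\phi_{k-1}$. By \eqref{eq:grad} the gradient is $\frac12\sum_kN_k\times d^\theta_k=\vec H^\theta_\phi=0$.
\end{proof}

\begin{remark}
The diagonals also explain the hypothesis in (c). Up to sign, the diagonals of the face $i^*$ of $f$ are two adjacent sides of the parallelogram $(p_{ij})_j$. By the similarity in the proof of Lemma \ref{lem:closed}, $|\vec A_i|$ is $\frac18(1+|z_i|^2)^2$ times the area of the parallelogram with vertices $1/(z_j-z_i)$. So $\vec A_i=0$ exactly when $z_i$ and its four neighbors lie on one circle or line.
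\end{remark}

\end{document}
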